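\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\HP}{\mathrm{HP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Cohomology automorphisms of the moduli of bundles]{Automorphisms of the cohomology ring of the moduli of stable bundles on a curve}
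\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the moduli space of stable bundles of coprime rank and degree, with fixed determinant, on a curve of genus $g\geq 3$. We prove that the group of graded automorphisms of the rational cohomology ring of $N$ is $\GSp(2g,\BQ)$, in every rank. The proof recovers the Chern polynomial of the universal bundle from a distinguished set of Mumford relations.

As an application, we show that every homotopy self-equivalence of $N$ acts on integral cohomology as a mapping class of the curve, possibly reversing orientation. In particular, the question of Dostoglou and Salamon, whether all symplectic mapping classes of $N$ come from the curve, has a positive answer on the level of cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview and main results}
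Let $C$ be a smooth complex projective curve of genus $g\geq 3$, and let $r\geq 2$ and $d$ be coprime integers. We write $N=N_{r,d}$ for the moduli space of stable bundles on $C$ of rank $r$ with a fixed determinant of degree $d$. It is a Fano manifold of dimension $n=(r^2-1)(g-1)$ with $b_2(N)=1$.

As a variety, $N$ has only finitely many automorphisms; they were determined by Kouvidakis--Pantev \cite{KP}. As a manifold it has many more. The Narasimhan--Seshadri theorem \cite{NS} identifies $N$ with a space of unitary representations. Hence every diffeomorphism of $C$ fixing a base point induces a diffeomorphism of $N$, which is symplectic if the orientation of $C$ is preserved.

In rank two, Dostoglou--Salamon \cite[Remark 5.6]{DoS} asked whether the resulting homomorphism, from a finite extension of the mapping class group of $C$ to the symplectic mapping class group of $N$, is injective and whether it is surjective. Injectivity was proved by Smith \cite{Sm} in genus two and by Daemi--Scaduto \cite{DaS} in general. Surjectivity is restated as \cite[Problem 4.1]{DaS}. The first place to look for additional symmetries is the cohomology ring.

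\begin{problem}\label{problem}
Determine the graded automorphisms of the ring $H^*(N_{r,d})$.
\end{problem}

This is also the basic input for the smooth mapping class group of $N$. By Sullivan's theory \cite{Su}, the subgroup of $\pi_0\mathrm{Diff}(N)$ acting trivially on cohomology is nilpotent modulo a finite group; see \cite{Ha} for an account in the K\"ahler setting.

Put $V=H^1(C,\BQ)$. The group $\GSp(V)$ of symplectic similitudes acts naturally on $H^*(N,\BQ)$, cf.\ Section \ref{sec: action}. Our main result solves Problem \ref{problem}.

\begin{thm}\label{thm: main}
Let $g\geq 3$, $r\geq 2$ and $\gcd(r,d)=1$. For every subfield $\BK\subset\BC$, the natural homomorphism
\[
\GSp(2g,\BK)\longrightarrow \Aut H^*(N_{r,d},\BK)
\]
is an isomorphism.
\end{thm}

Write $\GSp(2g,\BZ)$ for the group of automorphisms of $H^1(C,\BZ)$ that preserve the intersection form up to sign.

\begin{cor}\label{cor: integral}
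We have $\Aut H^*(N,\BZ)=\GSp(2g,\BZ)$. Every homotopy self-equivalence of $N$ acts on $H^*(N,\BZ)$ in the same way as some diffeomorphism induced from $C$. For a symplectomorphism of $N$, the diffeomorphism of $C$ preserves orientation.
\end{cor}

\begin{cor}\label{cor: selfmaps}
Let $u\colon N\to N$ be a continuous map of nonzero degree, acting on $H^2(N,\BQ)$ by $\nu$. Then $u$ acts on $H^*(N,\BQ)$ by a similitude with multiplier $\nu$. This action is determined by its restriction to $H^3(N,\BQ)$, and the rational Pontryagin classes satisfy $u^*p_i(N)=\nu^{2i}p_i(N)$.
\end{cor}

The moduli space with varying determinant is treated in Corollary \ref{cor: M}.

\begin{rmk}
We compare Theorem \ref{thm: main} with earlier work.
\begin{enumerate}
\item[(i)] The corresponding problem for homogeneous spaces is classical. See Hoffman \cite{Ho} for Grassmannians and Papadima \cite{Pa} for full flag manifolds.
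\item[(ii)] In rank two, the theorem can be deduced with little effort from the known presentation of the ring \cite{KN,Za}. In higher rank, a complete set of relations was found by Earl--Kirwan \cite{EK04}. To our knowledge, the automorphism group had not been determined for any $r\geq 3$.
\item[(iii)] Corollary \ref{cor: integral} concerns cohomology only. It does not decide the question of Dostoglou--Salamon up to isotopy.
\end{enumerate}
\end{rmk}

\subsection{Mumford relations and Hankel forms}
The ring $H^*(N,\BQ)$ is generated by the K\"unneth components of the Chern classes of a universal bundle \cite{AB}. An automorphism could a priori mix generators of equal degree and add to each of them any polynomial in the lower ones. The number of such parameters grows quickly with $r$, so we need to characterize the generators intrinsically.

The idea of constraining ring isomorphisms by the first Mumford-type relations was used by Lim--Moreira--Pi \cite{LMP} for sheaves on $\mathbb P^2$. We use the relations whose Hodge type $(p,q)$ has the smallest possible $q$. They form a space of dimension $2^g$. After discarding half of the odd generators, a basis is given by the residues
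\[
\Res\Big(Y(t)\,P'(t)^{g-|J|}\prod_{j\in J}B_j(t)\Big),\qquad J\subset\{1,\dots,g\}.
\]
Here $P$ and $B_j$ are K\"unneth components of the Chern polynomial of the universal bundle, and $Y$ is an explicit series.

For $J=\{1,\dots,g\}$ this is a multilinear form in the polynomials $B_j$ that depends only on their product. With at least three arguments, the form remembers how polynomials are multiplied, and hence the variable $t$ up to an affine change. The remaining relations then recover $P$ and $Y$. This is carried out in Section \ref{sec: reconstruction} for automorphisms that commute with $\Sp(V)$.

\subsection{Hodge theory}
To reach all automorphisms, we use that the stabilizer of a K\"ahler class in the automorphism group of a cohomology ring is reductive; see Hain \cite{Ha}. In Section \ref{sec: proof} we derive the version we need from the Hodge--Riemann relations.

\subsection{Further directions}
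\begin{enumerate}
\item[(i)] We do not treat genus two. The multilinear form above is then only bilinear, and further relations would be needed.
\item[(ii)] It would be interesting to find the analogue of Theorem \ref{thm: main} for the stack of semistable bundles when $\gcd(r,d)>1$, where the argument of Section \ref{sec: proof} is not available.
\end{enumerate}

\subsection{Notations and conventions}
All automorphisms of graded rings preserve degrees. Tensoring with line bundles and dualizing, we may and do assume
\[
d=-\delta,\qquad 1\leq\delta\leq r/2 .
\]
By coprimality, $\delta=r/2$ occurs only for $r=2$. We set
\[
D=(r-1)(g-1)+\delta,\qquad m=r-1-\delta,
\]
so that $D>r$ and $0\leq m\leq r-2$. For a Laurent series in $t^{-1}$, we write $\Res$ for the coefficient of $t^{-1}$ and a prime for the derivative in $t$. Finally, $H=H^*(N,\BC)$ and $\Sp=\Sp(V_\BC)$.

\section{Tautological classes and symplectic similitudes}

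\subsection{Generators}
Let $\CE$ be a universal bundle on $N\times C$. Subtract $c_1(\CE)/r$ from each of its Chern roots, and let $\mathsf c_k$ be the $k$-th elementary symmetric function of the resulting roots. Then $\mathsf c_1=0$, and the classes $\mathsf c_k$ depend only on $\mathbb P(\CE)$. Let $\omega\in H^2(C)$ be the point class. For $2\leq k\leq r$ and $v\in V$, put
\[
a_k=\int_C\mathsf c_k\,\omega,\qquad b_k(v)=\int_C\mathsf c_k\,v,\qquad f_k=\int_C\mathsf c_k .
\]
These classes have degrees $2k$, $2k-1$ and $2k-2$. By \cite[\S9]{AB}, they generate $H^*(N,\BQ)$, and $H^*(N,\BZ)$ is torsion-free. The class $f_2=c_1(N)/2r$ is ample, and the symplectic class is a positive multiple of it.

Let $A$ be the free graded-commutative $\BC$-algebra on symbols $a_k$, $f_k$ and $b_k(v)$, the last being linear in $v\in V_\BC$. Thus $H=A/I$ for a homogeneous ideal $I$. We give $a_k$ the bidegree $(k,k)$ and $f_k$ the bidegree $(k-1,k-1)$. We give $b_k(v)$ the bidegree $(k,k-1)$ if $v\in H^{1,0}(C)$, and $(k-1,k)$ if $v\in H^{0,1}(C)$. These are the Hodge types of the corresponding classes, so $I=\bigoplus I^{p,q}$.

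\subsection{The action of similitudes}\label{sec: action}
An element $\gamma\in\GSp(V_\BC)$ with multiplier $\nu$ acts on $A$ by
\begin{equation}\label{eq: action}
a_k\mapsto\nu^ka_k,\qquad b_k(v)\mapsto\nu^{k-1}b_k(\gamma v),\qquad f_k\mapsto\nu^{k-1}f_k .
\end{equation}
In particular, a scalar $z$ acts in degree $i$ by $z^i$. The following is well known.

\begin{lem}\label{lem: action}
The action \eqref{eq: action} descends to $H$. Every element of $\GSp(2g,\BZ)$ acts as a diffeomorphism of $N$ induced from $C$.
\end{lem}

\begin{proof}
By \cite{NS}, $N$ is the space of conjugacy classes of representations $\pi_1(C\setminus\{x\})\to\mathrm{SU}(r)$ that send a loop around $x$ to a fixed generator of the center. The bundle $\mathbb P(\CE)$ is the associated universal family of flat projective bundles.

Let $\sigma$ be a diffeomorphism of $C$ fixing $x$. If $\sigma$ preserves orientation, transporting representations gives a diffeomorphism $\sigma_N$ of $N$ with $(\sigma_N\times\sigma)^*\mathsf c_k=\mathsf c_k$. If $\sigma$ reverses orientation, we also apply complex conjugation to the representation, and then $(\sigma_N\times\sigma)^*\mathsf c_k=(-1)^k\mathsf c_k$. In both cases $\sigma_N^*$ is given by \eqref{eq: action} with $\gamma=\sigma^*$.

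Every element of $\GSp(2g,\BZ)$ has the form $\sigma^*$. Since $\Sp(2g,\BZ)$ is Zariski dense in $\Sp$, the ideal $I$ is preserved by $\Sp$. It is preserved by scalars because it is homogeneous.
\end{proof}

\subsection{Counting the first relations}

\begin{prop}\label{prop: count}
We have $I^{p,q}=0$ if $\min(p,q)<D$, and
\[
\sum_p\dim I^{p,D}\,x^p=x^D(1+x)^g .
\]
\end{prop}

\begin{proof}
Write $\HP(-)$ for the bigraded Poincar\'e series in $x,y$, and $A_r$ for the algebra $A$ in rank $r$, with $A_1=\BC$. Put $Z=(1+x)^g(1+y)^g/(1-xy)$. For arbitrary rank and degree, define power series recursively by
\begin{equation}\label{eq: HN}
Z_{r,d}=Z\cdot\HP(A_r)-\sum_\mu(xy)^{D_\mu}\prod_iZ_{r_i,d_i}.
\end{equation}
Here $\mu$ runs over the sequences $(r_i,d_i)$ with at least two terms, with sum $(r,d)$ and with strictly decreasing slopes $d_i/r_i$, and
\[
D_\mu=\sum_{i<j}\big(r_ir_j(g-1)+r_jd_i-r_id_j\big).
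\]
Earl--Kirwan \cite[Theorem 1 and Lemma 3]{EK00} proved that $Z_{r,d}=Z\cdot\HP(N_{r,d})$ in the coprime case. Hence the sum over $\mu$ in \eqref{eq: HN} equals $Z\cdot\HP(I)$.

We minimize $E_\mu=D_\mu-(r-1)(g-1)$ for $d=-\delta$.
\begin{enumerate}
\item[(i)] If the ranks are $(1,r-1)$, then $d_1\geq0$ and $E_\mu=rd_1+\delta$.
\item[(ii)] If the ranks are $(r-1,1)$ with $r\geq3$, then $d_2\leq-1$ and $E_\mu=-rd_2-\delta\geq r-\delta>\delta$.
\item[(iii)] If there are two ranks, both at least $2$, then $r\geq4$ and $r_1r_2\geq2r-4$. So $E_\mu>(r-3)(g-1)\geq r/2\geq\delta$.
\item[(iv)] If there are at least three ranks, then $r\geq3$ and $\sum_{i<j}r_ir_j\geq2r-3$. So $E_\mu>(r-2)(g-1)\geq r/2\geq\delta$.
\end{enumerate}
Thus the minimum of $D_\mu$ is $D$. It is attained by exactly one sequence, which has two terms. By \eqref{eq: HN}, all the series $Z_{r_i,d_i}$ specialize to $(1+x)^g$ at $y=0$, as does $Z$. Therefore
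\[
\HP(I)=x^Dy^D(1+x)^g+O(y^{D+1}).
\]
The vanishing for $p<D$ follows by symmetry.
\end{proof}

Since $D>r$, the map $A\to H$ is bijective in every degree that contains a generator. This gives the following.

\begin{cor}\label{cor: lift}
Every automorphism of $H$ lifts uniquely to an automorphism of $A$, and the lift preserves $I$.
\end{cor}

\section{Mumford relations}

\subsection{A residue functional}
Let $R=\BC[a_2,\dots,a_r,f_2,\dots,f_r]$. We grade $R=\bigoplus R_i$ by half the cohomological degree, and we grade $R[t]$ by giving $t$ degree one. The degree of a polynomial in the variable $t$ alone is denoted by $\deg_t$. Put
\[
P=t^r+\sum_{k=2}^ra_kt^{r-k},\qquad F=\sum_{k=2}^rf_kt^{r-k}.
\]
There is a unique series $Y=t^{\delta-r}\sum_{i\geq0}y_it^{-i}$, with $y_i\in R_i$ and $y_0=1$, such that
\begin{equation}\label{eq: Y}
\frac{Y'}{Y}=\Big(\frac\delta r-1\Big)\frac{P'}{P}-\frac FP .
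\end{equation}
We have $y_1=f_2$. More generally, with the convention $a_1=f_{r+1}=0$,
\begin{equation}\label{eq: linear}
y_i=\frac{f_{i+1}}{i}+\Big(\frac\delta r-1\Big)a_i+(\text{decomposable terms}),\qquad1\leq i\leq r .
\end{equation}
In particular,
\begin{equation}\label{eq: generators}
R=\BC[a_2,\dots,a_{r-1},y_1,\dots,y_r].
\end{equation}
Define an $R$-linear functional $\ell\colon R[t]\to R$ by $\ell(p)=\Res(pY)$. Thus $\ell(t^i)=y_{i-m}$, where $y_i=0$ for $i<0$.

\begin{example}\label{ex: rank2}
For $r=2$ we have $m=0$, and \eqref{eq: Y} is the recursion $iy_i=f_2y_{i-1}-(i-1)a_2y_{i-2}$. Hence
\[
y_2=\tfrac12(f_2^2-a_2),\qquad y_3=\tfrac16f_2(f_2^2-5a_2).
\]
\end{example}

To check that an element of $R$ is nonzero, we will send $f_2$ to $1$ and all the other $a_k,f_k$ to $0$. Under this specialization,
\begin{equation}\label{eq: specialization}
P\mapsto t^r,\qquad Y\mapsto t^{\delta-r}e^{1/t},\qquad\ell(t^i)\mapsto\frac1{(i-m)!},
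\end{equation}
where $1/i!=0$ for $i<0$.

\begin{lem}\label{lem: Hankel}
Let $j\geq m$, and let $p\in R[t]$ satisfy $\deg_tp\leq j$. If $\ell(pt^i)=0$ for $0\leq i\leq j$, then $p=0$.
\end{lem}

\begin{proof}
As $R$ is a domain, it suffices to show that the Hankel determinant $\det(\ell(t^{i+k}))_{0\leq i,k\leq j}$ is nonzero. Apply \eqref{eq: specialization} and reverse the order of the columns. Up to sign, we obtain
\[
\det\Big(\frac1{(j-m+i-k)!}\Big)_{0\leq i,k\leq j}.
\]
By the Frobenius--Aitken formula \cite[Corollary 7.16.3]{St}, this is the number of standard Young tableaux on a $(j+1)\times(j-m)$ rectangle, divided by the factorial of its area. It is therefore positive.
\end{proof}

\subsection{A formula for the first relations}
Choose a basis $v_1,\dots,v_g$ of $H^{1,0}(C)$, and put
\[
b_k^j=b_k(v_j),\qquad B_j=\sum_{k=2}^rb_k^j\,t^{r-k}.
\]
Let $\bar A$ be the quotient of $A$ by the ideal generated by all $b_k(v)$ with $v\in H^{0,1}(C)$. It is the exterior algebra over $R$ on the $b_k^j$. We extend $\ell$ linearly to $\bar A[t]$. For $J\subset\{1,\dots,g\}$ we define
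\[
\rho_J=\ell\Big((P')^{g-|J|}\prod_{j\in J}B_j\Big)\in\bar A,
\]
the product being taken in increasing order.

\begin{prop}\label{prop: relations}
The elements $\rho_J$ form a basis of the image of $\bigoplus_pI^{p,D}$ in $\bar A$.
\end{prop}

The relations in the proof are those of Mumford, cf.\ \cite[\S9]{AB}. Computing them through the logarithmic derivative of a Chern series is a standard method; see \cite{Ki,Ea,EK04}.

\begin{proof}
\emph{Step 1: a vanishing Chern class.} Let $e_1,\dots,e_g\in H^{0,1}(C)$ satisfy $e_jv_j=\omega$ and $e_jv_i=0$ for $i\neq j$. Let $\CL$ be a Poincar\'e bundle of degree zero on $\Jac\times C$, trivial over a point of $C$. Then
\[
\xi:=c_1(\CL)=\sum_j(\zeta_jv_j+\vartheta_je_j),\qquad\xi^2=2\sum_j\zeta_j\vartheta_j\,\omega,
\]
where the $\zeta_j$ form a basis of $H^{0,1}(\Jac)$ and the $\vartheta_j$ form a basis of $H^{1,0}(\Jac)$.

A stable bundle of negative degree has no sections. Hence, for the projection $\pi\colon N\times\Jac\times C\to N\times\Jac$, the sheaf $\CV=R^1\pi_*(\CE\otimes\CL)$ is a vector bundle of rank
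\[
r(g-1)+\delta=D+g-1 .
\]
Write $c_1(\CE)=\alpha-\delta\omega$ with $\alpha\in H^2(N)$. The Chern character $\mathrm{ch}(\CV)e^{-\alpha/r}$ is obtained by shifting the $D+g-1$ Chern roots of $\CV$. So its Chern classes $c_i$ vanish for $i\geq D+g$.

Put $W(t)=t^r+\sum_k\mathsf c_kt^{r-k}$ and $\eta=\xi-\frac\delta r\omega$. By Grothendieck--Riemann--Roch, the series $\Gamma=\sum_ic_i\,t^{D+g-1-i}$ satisfies
\begin{equation}\label{eq: GRR}
\frac{\Gamma'}{\Gamma}=(g-1)\frac{P'}{P}-\int_C\log\big(t^{-r}W(t+\eta)\big).
\end{equation}
Now regard $\mathsf c_k$ as an element of $A\otimes H^*(C)$, via its K\"unneth decomposition. Then \eqref{eq: GRR} defines a series $\Gamma=t^{D+g-1}+\cdots$ with coefficients in $A\otimes H^*(\Jac)$. We have shown that $\Res\Gamma$ lies in $I\otimes H^*(\Jac)$. It has bidegree $(D+g,D+g)$.

\smallskip
\emph{Step 2: computation over $\bar A$.} Over $\bar A$ we have $W=P+\sum_jB_je_j+F\omega$. Since $e_ie_j=0$ for all $i,j$,
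\[
\log\frac WP=\sum_j\frac{B_j}Pe_j+\frac FP\omega .
\]
We have $\eta^2=\xi^2$, $\eta^3=0$ and $e_j\eta=-\zeta_j\omega$. Taylor expansion in $\eta$ therefore gives
\[
\int_C\log\big(t^{-r}W(t+\eta)\big)=\frac FP-\frac\delta r\frac{P'}P-\sum_j\Big(\frac{B_j\zeta_j-P'\zeta_j\vartheta_j}{P}\Big)'.
\]
Each element $B_j\zeta_j-P'\zeta_j\vartheta_j$ is even and has square zero. Integrating \eqref{eq: GRR} and using \eqref{eq: Y}, we find
\[
\Gamma=Y\prod_{j=1}^g\big(P+B_j\zeta_j-P'\zeta_j\vartheta_j\big).
\]
The coefficient of $\prod_{j\in J}\zeta_j\prod_{j\notin J}\zeta_j\vartheta_j$ in $\Res\Gamma$ is thus $\pm\rho_J$. This monomial has bidegree $(g-|J|,g)$, so $\rho_J$ is the image of an element of $I^{D+|J|,D}$.

\smallskip
\emph{Step 3: independence.} Under \eqref{eq: specialization}, the coefficient of $\prod_{j\in J}b_2^j$ in $\rho_J$ becomes
\[
\frac{r^{g-|J|}}{(g(r-1)-|J|-m)!}.
\]
This is nonzero, because $g(r-1)-|J|\geq g(r-2)\geq m$. The $\rho_J$ involve different sets of upper indices, so they are linearly independent. There are $2^g$ of them, and $\bigoplus_pI^{p,D}$ has dimension $2^g$ by Proposition \ref{prop: count}.
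\end{proof}

\section{Reconstruction of the generators}\label{sec: reconstruction}

Let $Q=H^{>0}/(H^{>0})^2$ be the space of indecomposables. Since $D>r$, it is also the space of indecomposables of $A$. The goal of this section is the following.

\begin{thm}\label{thm: equivariant}
Let $\varphi$ be an automorphism of $H$ that commutes with $\Sp$ and is the identity on $H^2$ and $H^3$. Then $\varphi$ acts trivially on $Q$. In particular, $\varphi$ is unipotent.
\end{thm}

\subsection{The equations}
Lift $\varphi$ to $A$ by Corollary \ref{cor: lift}. By uniqueness, the lift commutes with $\Sp$. It therefore commutes with the subgroup $\GL(H^{1,0}(C))\subset\Sp$ that preserves the Hodge decomposition of $V_\BC$. A scalar $z$ in this subgroup acts on $A^{p,q}$ by $z^{p-q}$, so $\varphi$ preserves the bigrading. The kernel of $A\to\bar A$ is the ideal generated by the $A^{p,q}$ with $p<q$. Hence $\varphi$ induces an automorphism of $\bar A$.

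It suffices to prove that \emph{$\varphi$ is the identity on $\bar A$}. Indeed, $\varphi$ then acts trivially on $\bigoplus_{p\geq q}Q^{p,q}$, and the $\Sp$-translates of this subspace span $Q$.

Consider the diagonal torus of $\GL(H^{1,0}(C))$ for the basis $v_j$. Its invariants in $\bar A$ are $R$, and its weight space for the weight of $v_j$ is $\bigoplus_kR\,b_k^j$. Therefore $\varphi(R)=R$ and
\[
\varphi(b_k^j)=\sum_{l\leq k}M_{kl}\,b_l^j,\qquad M_{kl}\in R_{k-l},\quad M_{kk}\in\BC^*,\quad M_{22}=1.
\]
The matrix $(M_{kl})$ is independent of $j$, because $\varphi$ commutes with permutations of the $v_j$. Let $\varphi$ act on series in $t$ through their coefficients. Then
\[
\varphi(B_j)=\sum_{l=2}^rb_l^j\,q_{r-l},\qquad q_{r-l}:=\sum_{k\geq l}M_{kl}\,t^{r-k}.
\]
For $0\leq i\leq r-2$, the polynomial $q_i\in R[t]$ is homogeneous of degree $i$, and its coefficient of $t^i$ is a nonzero constant. So the $q_i$ form an $R$-basis of the polynomials with $\deg_t\leq r-2$.

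By Proposition \ref{prop: relations}, the span of the $\rho_J$ is preserved by $\varphi$. The $\rho_J$ have distinct torus weights, so \emph{each $\rho_J$ is an eigenvector of $\varphi$}.

Put $\hat P=\varphi(P)$ and $\hat\ell(p)=\Res(p\,\varphi(Y))$. Then $\hat\ell$ is $R$-linear and $\hat\ell(\varphi(p))=\varphi(\ell(p))$. In particular, Lemma \ref{lem: Hankel} also holds for $\hat\ell$. Comparing coefficients in $\varphi(\rho_J)=\chi_k\rho_J$ for $J=\{1,\dots,k\}$, we obtain
\begin{equation}\label{eq: main}
\hat\ell\big((\hat P')^{g-k}q_{i_1}\cdots q_{i_k}\big)=\chi_k\,\ell\big((P')^{g-k}t^{i_1+\cdots+i_k}\big)
\end{equation}
for $0\leq k\leq g$ and $0\leq i_1,\dots,i_k\leq r-2$, with constants $\chi_k\in\BC^*$.

\subsection{Rank two}
Here $P'=2t$ and $B_j=b_2^j$, so $\rho_J=2^{g-|J|}y_{g-|J|}\prod_{j\in J}b_2^j$. As $g\geq3$, both $y_2$ and $y_3$ are eigenvectors of $\varphi$. By Example \ref{ex: rank2}, the plane $R_2$ contains the three pairwise independent eigenvectors
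\[
f_2^2,\qquad f_2^2-a_2,\qquad f_2^2-5a_2 .
\]
So $\varphi$ is a scalar on $R_2$. Since it fixes $f_2^2$, it fixes $a_2$. Thus $\varphi$ is the identity on $\bar A$.

\subsection{Higher rank}
From now on $r\geq3$. We first recover the variable $t$.

\begin{lem}\label{lem: variable}
There is $\tau=\lambda t+\mu f_2$, with $\lambda\in\BC^*$ and $\mu\in\BC$, such that $q_i=q_0\tau^i$ for $0\leq i\leq r-2$.
\end{lem}

\begin{proof}
Put $\tau=q_1/q_0$. It has the stated form because $R_1=\BC f_2$. Let $0\leq i\leq r-3$ and $0\leq j\leq r-2$. Since $g\geq3$, we may apply \eqref{eq: main} with $k=g$ to the two index sequences
\[
(1,i,j,0,\dots,0)\qquad\text{and}\qquad(0,i+1,j,0,\dots,0).
\]
The right-hand sides agree, so $\hat\ell\big((q_1q_i-q_0q_{i+1})q_j\big)=0$. The $q_j$ span all polynomials with $\deg_t\leq r-2$, and $r-2\geq m$. Lemma \ref{lem: Hankel} for $\hat\ell$ gives $q_1q_i=q_0q_{i+1}$.
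\end{proof}

The substitution $p\mapsto p(\tau)$ is a graded $R$-algebra automorphism of $R[t]$. Define $T\in R[t]$ by $T(\tau)=\hat P'$; it is homogeneous of degree $r-1$. Take $k=g-s$ in \eqref{eq: main}. By Lemma \ref{lem: variable} and $R$-linearity, there are constants $\kappa_s\in\BC^*$ such that
\begin{equation}\label{eq: substituted}
\hat\ell\big((T^sp)(\tau)\big)=\kappa_s\,\ell\big((P')^sp\big)\qquad\text{whenever }\deg_tp\leq(g-s)(r-2).
\end{equation}
We will use this for $s=0,1,2$.

\begin{lem}\label{lem: P}
We have $\kappa_0T=\kappa_1P'$.
\end{lem}

\begin{proof}
Apply \eqref{eq: substituted} with $(s,p)=(0,Tt^i)$ and with $(s,p)=(1,t^i)$. The left-hand sides agree, so
\begin{equation}\label{eq: orthogonal}
\ell\big((\kappa_0T-\kappa_1P')\,t^i\big)=0\qquad\text{for }0\leq i\leq(g-1)(r-2)-1 .
\end{equation}
Unless $g=r=3$, this range contains all $i\leq r-1$, and Lemma \ref{lem: Hankel} applies.

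Suppose that $g=r=3$. Then $\delta=m=1$ and $P'=3t^2+a_2$. Put $h=3y_2+a_2$. We have $\ell(t)=1$, $\ell(t^2)=f_2$, and
\[
\ell(P')=3f_2,\qquad\ell(P't)=h,\qquad\ell\big((P')^2\big)=9y_3+6a_2f_2 .
\]
Write $T=\kappa P'+\epsilon f_2t+T_0$ with $\kappa,\epsilon\in\BC$ and $T_0\in R_2$. Applying \eqref{eq: substituted} with $(s,p)=(1,T)$ and with $(s,p)=(2,1)$ gives $\kappa_1\ell(P'T)=\kappa_2\ell((P')^2)$. Hence
\[
\ell\big(P'(\epsilon f_2t+T_0)\big)=f_2\,(\epsilon h+3T_0)
\]
is a constant multiple of $9y_3+6a_2f_2$. By \eqref{eq: linear}, the latter contains the monomial $a_3$, so it is not divisible by $f_2$. The multiple is therefore zero, and $T_0=-\epsilon h/3$.

Now \eqref{eq: orthogonal} for $i=1$ reads
\[
(\kappa_0\kappa-\kappa_1)\,h+\kappa_0\epsilon\,\big(f_2^2-h/3\big)=0 .
\]
By \eqref{eq: linear}, $h$ contains the monomial $f_3$, so $h$ and $f_2^2$ are linearly independent. Thus $\epsilon=0$, $T_0=0$ and $\kappa_0\kappa=\kappa_1$.
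\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm: equivariant}]
Lemma \ref{lem: P} says that
\begin{equation}\label{eq: Phat}
\kappa_0\,\hat P'(t)=\kappa_1\,P'(\lambda t+\mu f_2).
\end{equation}
Neither $P'$ nor $\hat P'$ has a term in $t^{r-2}$, so $\mu=0$.

Next, apply \eqref{eq: substituted} with $(s,p)=(0,t^{m+i})$ for $0\leq i\leq r-1$. This is allowed, since $m+r-1\leq2r-3\leq g(r-2)$. We get
\[
\lambda^{m+i}\varphi(y_i)=\kappa_0\,y_i .
\]
As $y_0=1$ and $y_1=f_2$ are fixed by $\varphi$, we have $\lambda=\kappa_0=1$. So $\tau=t$, and $\varphi$ fixes $y_1,\dots,y_{r-1}$. The leading coefficients in \eqref{eq: Phat} now give $\kappa_1=1$. Hence $\hat P'=P'$, and $\varphi$ fixes $a_2,\dots,a_{r-1}$.

Finally, apply \eqref{eq: substituted} with $(s,p)=(1,t^{r-\delta})$. This is allowed, since $r-\delta\leq r-1\leq(g-1)(r-2)$. It shows that $\varphi$ fixes
\[
\ell(P't^{r-\delta})=ry_r+\sum_{k=2}^{r-1}(r-k)\,a_k\,y_{r-k},
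\]
and therefore $y_r$. By \eqref{eq: generators}, $\varphi$ is the identity on $R$.

Moreover $q_i=q_0t^i$ for all $i$, and $q_0=1$ because the leading coefficient of $q_{r-2}$ is $M_{22}=1$. So $\varphi(B_j)=B_j$ for all $j$, and $\varphi$ is the identity on $\bar A$.
\end{proof}

\section{The automorphism group}\label{sec: proof}

\subsection{Reductivity}
Let $G$ be the complex algebraic group of automorphisms of $H$ that are the identity on $H^2$ and $H^3$. It is normalized by $\Sp$. Let $G^{\Sp}\subset G$ be the centralizer of $\Sp$.

\begin{lem}\label{lem: reductive}
The group $G$ is reductive, and $G^{\Sp}$ is trivial.
\end{lem}

\begin{proof}
Consider the Lefschetz decomposition of $H$ for the ample class $f_2$. Define a bilinear form $\beta$ by declaring its summands orthogonal and setting
\[
\beta(f_2^jx,f_2^jy)=\pm\int_Nf_2^{n-i}xy
\]
for primitive $x,y$ of degree $i$ and $0\leq j\leq n-i$. Let $\mathsf w$ be the Weil operator, which acts on $H^{p,q}$ by $(\sqrt{-1})^{p-q}$. It is a real element of $\Sp$. By the Hodge--Riemann relations, we can choose the signs, depending only on $i$, so that $\langle x,y\rangle=\beta(x,\mathsf w\bar y)$ is a positive definite Hermitian form.

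An element $\varphi\in G$ fixes $f_2$. So it preserves the Lefschetz decomposition and the integral, and hence $\beta$. Its adjoint for $\langle-,-\rangle$ is therefore
\[
\varphi^\dagger=\mathsf w^{-1}\bar\varphi^{-1}\mathsf w,
\]
where $\bar\varphi$ is the complex conjugate automorphism. This formula shows that $G$ and $G^{\Sp}$ are both closed under adjoints. In particular, the faithful representation $H$ of $G$ is completely reducible, so $G$ is reductive.

Let $\varphi\in G^{\Sp}$. By Theorem \ref{thm: equivariant}, both $\varphi$ and $\varphi^\dagger\varphi$ are unipotent. The latter is self-adjoint, so it is the identity. Then $\varphi$ is unitary and unipotent, and $\varphi=1$.
\end{proof}

\begin{prop}\label{prop: trivial}
The group $G$ is trivial.
\end{prop}

\begin{proof}
Let $G^\circ$ be the identity component of $G$. Since $\Sp$ acts faithfully on $H^3\simeq V_\BC$, the subgroup of $\Aut H$ generated by $G^\circ$ and $\Sp$ is $G^\circ\rtimes\Sp$. It is connected and reductive. So it has a connected normal subgroup $S$ that commutes with $G^\circ$ and maps isogenously onto the quotient $\Sp$. This isogeny is an isomorphism, because $\Sp$ is simply connected. We obtain algebraic homomorphisms $\psi\colon\Sp\to G^\circ$ and $\psi_1\colon\Sp\to S$ with
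\[
\gamma=\psi(\gamma)\,\psi_1(\gamma)\qquad\text{for all }\gamma\in\Sp .
\]

The element $\psi(-1)$ commutes with $\psi(\Sp)$ and with $S$. So it lies in $G^{\Sp}$, and $\psi(-1)=1$ by Lemma \ref{lem: reductive}. Every graded piece of $Q$ has dimension at most $2g$. The only nontrivial representation of $\Sp$ of such a dimension is the standard one, on which $-1$ acts nontrivially. Hence $\psi(\Sp)$ acts trivially on $Q$, and so it consists of unipotent elements. As $\Sp$ is semisimple, $\psi$ is trivial.

Thus $\Sp$ centralizes $G^\circ$, and $G^\circ\subset G^{\Sp}=1$. The group $G$ is then finite, so it is centralized by the connected group $\Sp$. We conclude that $G=G^{\Sp}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By \eqref{eq: action}, a similitude $\gamma$ with multiplier $\nu$ acts on $H^2=\BC f_2$ by $\nu$ and on $H^3\simeq V_\BC$ by $\nu\gamma$. So the homomorphism in the theorem is injective. For the same reason, $\gamma$ is defined over $\BK$ whenever its action is. It remains to prove surjectivity for $\BK=\BC$.

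Let $\varphi\in\Aut H$. Composing with a scalar similitude, we may assume that $\varphi(f_2)=f_2$. Then $\varphi$ preserves the form $\int_Nf_2^{n-3}xy$ on $H^3$. This form is $\Sp$-invariant, and it is nonzero by hard Lefschetz. So it is a nonzero multiple of the intersection form of $V_\BC$. Composing with an element of $\Sp$, we may therefore assume that $\varphi\in G$. Now $\varphi=1$ by Proposition \ref{prop: trivial}.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor: integral}]
Since $H^*(N,\BZ)$ is torsion-free, Theorem \ref{thm: main} and Lemma \ref{lem: action} give
\[
\GSp(2g,\BZ)\subset\Aut H^*(N,\BZ)\subset\GSp(2g,\BQ).
\]
The lattice $H^3(N,\BZ)\subset V$ is stable under $\Sp(2g,\BZ)$. This group acts irreducibly on $H^1(C,\BZ/p)$ for every prime $p$, so the lattice is a rational multiple of $H^1(C,\BZ)$.

Suppose that $\gamma$ induces an automorphism of $H^*(N,\BZ)$. Its action on $H^2$ gives $\nu=\pm1$. Its action on $H^3$ then gives $\gamma\in\GSp(2g,\BZ)$. This proves the first statement, and the second follows from Lemma \ref{lem: action}. A symplectomorphism fixes $f_2$, so it has $\nu=1$, which gives the last statement.
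\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: selfmaps}]
By Poincar\'e duality, $u^*$ is injective on $H^*(N,\BQ)$. So it is an automorphism, and by Theorem \ref{thm: main} it is given by a similitude $\gamma$ with multiplier $\nu$. Its restriction to $H^3$ is $\nu\gamma$, which has multiplier $\nu^3$. This determines the rational number $\nu$, and then $\gamma$.

The class $p_i(N)$ is fixed by all diffeomorphisms. By Lemma \ref{lem: action} and Zariski density, it is fixed by $\Sp$. Over $\BC$, the similitude $\gamma$ is the product of an element of $\Sp$ and a scalar $z$ with $z^2=\nu$. So $u^*p_i(N)=z^{4i}p_i(N)=\nu^{2i}p_i(N)$.
\end{proof}

We finish with the moduli space $M_{r,d}$ of all stable bundles of rank $r$ and degree $d$.

\begin{cor}\label{cor: M}
Under the hypotheses of Theorem \ref{thm: main},
\[
\Aut H^*(M_{r,d},\BQ)\simeq\GL(2g,\BQ)\times\GSp(2g,\BQ).
\]
\end{cor}

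\begin{proof}
By \cite[Proposition 9.7]{AB}, there is a ring isomorphism
\[
H^*(M_{r,d},\BQ)\simeq\Lambda^*V\otimes H^*(N,\BQ).
\]
An automorphism acts on $H^1=V$, and on the quotient $H^*(N,\BQ)$ by the ideal that $V$ generates. By Theorem \ref{thm: main}, this defines a split surjection onto the stated product.

Suppose that $\varphi\neq1$ lies in the kernel. Take the least $k\geq1$ for which the restriction of $\varphi-1$ to $H^*(N,\BQ)$ has a nonzero component in $\Lambda^kV\otimes H^*(N,\BQ)$. The coefficients of this component in a basis of $\Lambda^kV$ are graded derivations $\partial$ of $H^*(N,\BQ)$ of degree $-k$.

Such derivations vanish, by an argument going back to Blanchard \cite{Bl}. First, $\partial f_2=0$: for $k\neq2$ this holds for degree reasons, and for $k=2$ it follows by differentiating $f_2^{n+1}=0$. Next, if $x$ is primitive of degree $i$, then $f_2^{n-i+1}\partial x=0$. Since $\partial x$ has degree less than $i$, hard Lefschetz gives $\partial x=0$. So $\partial=0$, which contradicts the choice of $k$.
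\end{proof}

\end{document}
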